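# The Outage Probability of Fluid Antenna Multiple Access under Exact Jakes Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fluid antenna multiple access (FAMA), a receiver selects the port with the largest instantaneous signal-to-interference ratio (SIR) among $N$ ports spread over $W$ wavelengths. Wong and Tong derived its outage probability $P$ for ports that are correlated only through a reference port. This paper determines $P$ when every pair of ports has the Jakes correlation. Let $q\ge1$ be the SIR target multiplied by the ratio of interference power to signal power. We prove that, for all $N$, $W$ and $q$, the exponent $-\ln P$ is within absolute constant factors of $\Theta\ln(1+\Lambda/\Theta)$. Here $\Theta=1+\sqrt W$, and $\Lambda$ is a closed-form count of usable interference fades. We then find the exponent up to a factor $1+o(1)$ as $q\to\infty$, however $N$ and $W$ vary, and also for long antennas at fixed $q$. The results give the asymptotically exact multiplexing gain and show that the number of supportable users is of order $\min\{N,W^2\}$. They also show that at a fixed load the outage of a densely sampled antenna decays as $\exp(-c\sqrt W\ln W)$, which is slower than any exponential.

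**Index Terms:** FAMA, fluid antennas, Jakes correlation, multiplexing gain, outage.

## I. Introduction

Multiuser MIMO separates users by precoding at the base station. FAMA, proposed by Wong and Tong [1], leaves this task to the receiver, which moves its antenna to a position where the total interference happens to fade. The main theorem of [1] gives the outage probability of this scheme as a double integral. From it, [1] concludes that the outage vanishes as $N\to\infty$ and that the multiplexing gain grows linearly in $N$ until it reaches the number of users.

That analysis makes the ports independent given the first one. It therefore reproduces the Jakes correlation between the first port and the others, but not between neighbouring ports. Better approximations of the correlation matrix followed [2], [3]. For a continuously movable antenna, Psomas et al. [4] bounded the outage from below by counting level crossings, and Siriwardana et al. [5] approximated it by assuming exponentially distributed sojourn lengths.

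The closest work is that of Fraidenraich et al. [6], who give an exact multi-index series for any finite correlation matrix. They report that the series is impractical for dense Jakes ports. They treat dense ports analytically under exponential correlation, and by simulation under Jakes correlation. This leaves the following question.

> *How does the outage of FAMA depend on the ports, the size and the load under the Jakes correlation itself?*

We answer it with matching upper and lower bounds. The key findings are as follows.

- One elementary expression gives the outage exponent, up to absolute constants, for every number of ports, every size and every load $q\ge1$.
- Under heavy load, $\ln P\sim-\Lambda$ as long as $\Lambda$ is below a constant multiple of $1+\sqrt W$. This determines the multiplexing gain.
- For larger $\Lambda$, the exponent grows only logarithmically in $\Lambda$. We identify its leading constant and the crossover between the two regimes.
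- Extra ports remain useful until $N$ is of order $W^2$, far beyond half-wavelength sampling.

The proofs draw on two known ideas. Poisson behaviour of the near-zeros of a complex Gaussian function was established for trigonometric polynomials by Yakir and Zeitouni [7]. An exponent of the form "capacity times logarithm" is known from entropic repulsion, where a real Gaussian field with a spectral singularity at the origin is required to stay positive [8]–[10]. Our event compares the moduli of two complex processes, the singularities lie at the two band edges, and the estimates must be uniform in the sampling and the threshold.

Section II gives the model and Section III states the results. Section IV evaluates some of the formulas, and Section V concludes. The proofs are in the appendices.

## II. Network Model

### A. Single-User Fluid Antenna System

The antenna has $N\ge2$ evenly spaced ports on a segment of length $W\lambda$. In units of $\lambda/2\pi$, put
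$$L=2\pi W,\qquad \Delta=\frac{L}{N-1},\qquad x_k=(k-1)\Delta .$$
For any function $w$ we write $w_k=w(x_k)$. The normalized channel $g$ is a centred circular complex Gaussian process with
$$\mathrm E[g(x)\overline{g(x')}]=J_0(x-x')=\int_{-1}^1e^{j\xi(x-x')}f(\xi)\,d\xi,\qquad f(\xi)=\frac1{\pi\sqrt{1-\xi^2}}. \tag{1}$$
The matrix $\mathbf R=[J_0(x_k-x_l)]$ is positive definite. The reproducing kernel space $\mathcal H$ of $g$ consists of the functions
$$\psi(x)=\int_{-1}^1\hat\psi(\xi)e^{j\xi x}d\xi\quad\text{with}\quad\|\psi\|^2=\int_{-1}^1\frac{|\hat\psi|^2}{f}\,d\xi<\infty. \tag{2}$$
The least value of $\|\psi\|^2$ among functions with port values $\mathbf w\in\mathbb C^N$ is $\mathbf w^H\mathbf R^{-1}\mathbf w$.

### B. FAMA

As in [1], the desired channel is $\sigma g$, and the sum of the $N_{\rm I}$ interfering signals is $\sigma_{\rm I}h$, where $h$ is an independent copy of $g$. Noise is neglected. For an SIR target $\gamma$, set
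$$q=\frac{\sigma_{\rm I}^2\gamma}{\sigma^2},\qquad\delta=q^{-1/2},\qquad\beta=\frac q{1+q}.$$
The outage probability is
$$P=\Pr\left(\max_k\frac{\sigma^2|g_k|^2}{\sigma_{\rm I}^2|h_k|^2}\le\gamma\right)=\Pr\big(|h_k|\ge\delta|g_k|\text{ for all }k\big). \tag{3}$$
We assume $q\ge1$ throughout. For identical users $q=N_{\rm I}\gamma$, so this covers every target $\gamma\ge1/N_{\rm I}$.

We write $a\asymp b$ if $a/b$ lies between two positive absolute constants, and $a\sim b$ if $a/b\to1$. With $s=\sqrt{1-J_0^2(\Delta)}\asymp\min\{\Delta,1\}$, define
$$\Lambda=\frac1q\left[1+(N-1)\sqrt{\frac{qs^2}{4+qs^2}}\right],\qquad\Theta=1+\sqrt W. \tag{4}$$
For large $q$, $\Lambda$ is asymptotically the mean number of runs of consecutive ports that meet the target. Directly from (4),
$$\Lambda\asymp\frac1q+\min\left\{\frac Nq,\frac W{\sqrt q}\right\},\qquad\frac1q\le\Lambda\le\frac Nq. \tag{5}$$

## III. Main Results

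We begin with a result that holds at all parameter values.

**Theorem 1.** *For all $N\ge2$, $W>0$ and $q\ge1$,*
$$-\ln P\asymp\Theta\ln\left(1+\frac\Lambda\Theta\right). \tag{6}$$

*Proof:* See Appendix B. □

**Corollary 1.** *For fixed $W$ and $q$, the outage is never below its limit $P_\infty$ as $N\to\infty$. This limit is positive and satisfies (6) with $\Lambda=1/q+\pi W/\sqrt{2q}$.*

*Proof:* The paths are continuous, so $P$ tends to the probability of outage on the whole segment. Now let $N\to\infty$ in (4) and (6). □

Thus additional ports cannot drive the outage to zero under (1).

The logarithm in (6) comes from the singularities of $f$. They make it comparatively likely that the interference contains a strong wave travelling along the antenna, and such a wave removes the deep fades. The next theorem accounts for this effect exactly.

For $\zeta\sim\mathcal{CN}(0,1)$ and $k\ge2$, let
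$$\ell_1(\mathbf w)=\frac{e^{-|w_1|^2}}q,\qquad\ell_k(\mathbf w)=\frac{e^{-|w_k|^2}}q\,\mathrm E\,\mathrm{erf}\!\left(\frac{\sqrt q}2\,|w_k-w_{k-1}+s\zeta|\right). \tag{7}$$
Put $F=\sum_k\ell_k$. Since $\mathrm E\,\mathrm{erf}(a|\zeta|)=a/\sqrt{1+a^2}$, we have $F(\mathbf 0)=\Lambda$. Define
$$\mathcal E=\min_{\mathbf w\in\mathbb C^N}\left\{\mathbf w^H\mathbf R^{-1}\mathbf w+F(\mathbf w)\right\}\le\Lambda. \tag{8}$$

**Theorem 2.** *Let $q\to\infty$, and let $N$ and $W$ vary in any way that keeps $\Lambda/\Theta$ bounded. Then $-\ln P\sim\mathcal E$. If in addition $\Lambda\le N/\|\mathbf R\|_2$, then*
$$-\ln P\sim\Lambda.$$
*For large $q$, the additional condition holds whenever $\Lambda\le c_0\Theta$, where $c_0>0$ is an absolute constant.*

*Proof:* See Appendix C. □

In our notation, the approximation of [5] is $P_\infty\approx\beta e^{-\pi W/\sqrt{2q}}$. Theorem 2 proves that its exponent is asymptotically correct when $q\to\infty$ and $W/q$ stays below a small constant. Theorem 1 shows that its exponent is too large by an unbounded factor when $W/q\to\infty$.

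It remains to treat $\Lambda/\Theta\to\infty$. Let $\mathcal A$ be the space of functions
$$a(t)=\int_0^\infty\alpha(\xi)e^{j\xi t}d\xi\quad\text{with}\quad[a]^2=2\pi^{3/2}\int_0^\infty\sqrt\xi\,|\alpha|^2d\xi<\infty .$$
The part $\xi\le1$ of the first integral converges absolutely, and the rest converges in $L^2$. With constraints imposed almost everywhere on $[0,1]$, define
$$\kappa_\infty=\inf\{[a]^2:|a|\ge1\},\qquad\kappa_\theta=\inf\{[a_1]^2+[a_2]^2:|e^{-j\theta t}a_1+e^{j\theta t}\overline{a_2}|\ge1\}\quad(\theta\in\mathbb R). \tag{9}$$
Let $n\pi$ be the multiple of $\pi$ nearest to $\Delta$, and put $\theta_N=(N-1)(\Delta-n\pi)$.

**Theorem 3.** *Suppose that $\Lambda/\Theta\to\infty$, with $q\ge1$ varying arbitrarily. Suppose also that $\theta_N\to\theta\in\mathbb R$, or that $|\theta_N|\to\infty$, in which case put $\theta=\infty$. Then*
$$-\ln P\sim\kappa_\theta\left(1+\frac1q\right)\sqrt W\,\ln\frac\Lambda{\sqrt W}. \tag{10}$$
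*Moreover, $\kappa_0=\Gamma(3/4)^2/\Gamma(3/2)=1.694\ldots$ and $\sqrt2\,\kappa_0\le\kappa_\infty\le2\kappa_0$.*

*Proof:* See Appendix D. □

Half-wavelength spacing has $\theta=0$. Any smaller fixed spacing has $\theta=\infty$, as does the continuous antenna. In all these cases, at fixed $q$,
$$\ln P\sim-\tfrac12\kappa_\theta(1+1/q)\sqrt W\ln W .$$
By contrast, the outage under exponential correlation decays exponentially in $W$ [6].

After passing to subsequences, Theorems 2 and 3 cover every limit with $q\to\infty$. They also cover every limit with $W\to\infty$ and $N/\sqrt W\to\infty$.

We now turn to the network. Take identical users, so that $q=N_{\rm I}\gamma$. Following [1], but using the exact outage, define the multiplexing gain as $m=(N_{\rm I}+1)(1-P)$.

**Theorem 4.** *For all $N$, $W$ and $N_{\rm I}\gamma\ge1$,*
$$m\asymp\min\left\{N_{\rm I},\ \frac N\gamma,\ \frac1\gamma+W\sqrt{\frac{N_{\rm I}}\gamma}\right\}. \tag{11}$$
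*As $q\to\infty$, uniformly in $N$ and $W$,*
$$m\sim(N_{\rm I}+1)(1-e^{-\Lambda}),\qquad\Lambda\sim\frac1q+\left(\frac{q^2}{(N-1)^2}+\frac{2q}{\pi^2W^2}\right)^{-1/2}. \tag{12}$$

*Proof:* See Appendix E. □

The first two terms of (11) appear in [1]. The third is the limit imposed by the size of the antenna.

**Corollary 2.** *Fix an outage level $e^{-\ell}$ with $\ell>0$. As $N,W\to\infty$ in any manner, the largest load $q^*$ with $P\le e^{-\ell}$ satisfies*
$$q^*\sim\frac{(\pi W/\ell)^2}{1+\sqrt{1+\big(\pi^2W^2/(N\ell)\big)^2}}. \tag{13}$$

*Proof:* The right side tends to infinity and solves $q^2/N^2+2q/(\pi W)^2=\ell^{-2}$. Multiply it by a fixed $t\ne1$. By (12), $\Lambda$ then lies asymptotically between $\ell/t$ and $\ell/\sqrt t$, and $P=e^{-\Lambda}+o(1)$. The claim follows because $P$ increases with $q$. □

## IV. Numerical Results

The figures in this section are evaluations of the asymptotic formulas. No simulations were run for this paper.

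For $W=3$, $q=50$ and $N=256$, (4) gives $\Lambda=0.946$ and $e^{-\Lambda}=0.39$. The Jakes simulation in [6] reports an outage of about $0.36$ for dense ports at this size and load.

For $W=10$ and $10\%$ outage, (13) gives the following loads.

| $N$ | 100 | 400 | 1600 | $\infty$ |
|---|---|---|---|---|
| $q^*$ | 34 | 75 | 91 | 93 |

Half-wavelength sampling of this antenna would provide only $21$ ports.

## V. Conclusion

Under exact Jakes correlation, the outage exponent of FAMA has order $\Theta\ln(1+\Lambda/\Theta)$ for all ports, sizes and loads $q\ge1$. We found its exact first-order behaviour under heavy load and for long antennas, and with it the multiplexing gain.

Three limitations remain. Loads $q<1$ are not treated. When $q$ is bounded and either $W$ or $N/\sqrt W$ is bounded, only the order of the exponent is obtained. Finally, $\kappa_\theta$ is characterized by (9) but is evaluated in closed form only for $\theta=0$.

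## Appendices

### A. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. Put $y=\Lambda/\Theta$. By (5), $y\le C\Theta$.

We use two groups of published results.

**(T1)** [11] Let $X$ be a centred circular complex Gaussian process, let $\|\cdot\|_X$ be its reproducing kernel norm normalized as in (2), and let $S$ be a Borel set of paths.

- If $S$ is symmetric and convex, then $\Pr(X+z\in S)\le\Pr(X\in S)$ for every $z$ (Anderson).
- If $S$ is symmetric, then $\Pr(X\in\psi+S)\ge e^{-\|\psi\|_X^2}\Pr(X\in S)$ (Cameron–Martin).
- If $p=\Pr(X\notin S)\le1/2$, then $X$ lies outside $S+\{\|\psi\|_X^2\le z\}$ with probability at most $pe^{-z}$ (Borell).

**(T2)** Let events $E_k$ have a dependency graph, meaning that disjoint subfamilies with no edge between them are independent. Let $\mu=\sum_k\Pr(E_k)$, and let $D$ be the sum of $\Pr(E_k\cap E_l)$ over all edges. Let $\varsigma$ be the largest sum of $\Pr(E_l)$ over a vertex and its neighbours. Then the probability that no $E_k$ occurs is

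- at most $\exp(-\mu+De^{2\varsigma})$, by Suen's inequality [12, Theorem 2];
- at least $\exp(-(1+C\varsigma)\mu)$ if $\varsigma\le1/8$, by the local lemma [13] with weights $(1+4\varsigma)\Pr(E_k)$.

**Local norms.** Put $\nu_1=\delta^2$, and $\nu_k=\delta\min\{\delta,s\}$ for $k\ge2$. For a $C^2$ function $w$, with $w_0=w_1$, define
$$w_k^*=\max\{|w_{k-1}|,\ \|w\|_{C^2[x_k-1,x_k+1]}\},\qquad|w|_*^2=\frac1N\sum_k(w_k^*)^2+\frac{(w_1^*)^2}{q\Lambda}.$$
Then
$$\sum_k\nu_k\asymp\Lambda,\qquad|w_k-w_{k-1}|\le Cs\,w_k^*,\qquad\sum_k\nu_k(w_k^*)^2\le C\Lambda|w|_*^2. \tag{14}$$
Unless an interval is specified, $C^2$ norms are taken on $[-1,L+1]$.

**Lemma 1.** *Let $\psi\in\mathcal H$ and $\Omega\ge1$.*

1. *$|\psi|_*^2\le C\big(1/(q\Lambda)+1/\Theta\big)\|\psi\|^2$.*
2. *If $\hat\psi$ is supported in $|\xi|\le1-\Omega/L$, then $1/\Theta$ may be replaced by $(\Omega L)^{-1/2}$.*
3. *If $\hat\psi$ is supported in $|\xi|\ge1-\Omega/L$, then $\psi$ and all its derivatives are bounded by $C(\Omega/L)^{1/4}\|\psi\|$.*

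*Proof:* Translation and differentiation do not increase $\|\psi\|$. The Cauchy–Schwarz inequality gives $|\psi|\le\|\psi\|$ and part 3.

For part 2, let $f_1$ be $f$ restricted to $|\xi|\le1-\Omega/L$. The ratio $\sum_k|\psi_k|^2/\|\psi\|^2$ is at most the norm of the Toeplitz covariance matrix generated by $f_1$. This norm is at most
$$\sup_t\frac{2\pi}\Delta\sum_{n\in\mathbb Z}f_1\!\left(\frac{t+2\pi n}\Delta\right)\le1+\frac{8\pi}\Delta\max f_1\le1+\frac C\Delta\sqrt{\frac L\Omega},$$
because $f_1$ has integral at most $1$ and total variation at most $4\max f_1$. Divide by $N$, and use $N\Delta\ge L$ and $N\ge q\Lambda$. Applying this bound to translates of $\psi,\dots,\psi'''$ and using Sobolev's inequality proves part 2.

Part 1 is immediate for $L\le1$. For $L>1$, split the spectrum at $|\xi|=1-1/L$ and use parts 2 and 3. □

**Splitting the channel.** Fix $0<\epsilon<1/10$, on which constants may now depend. Put
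$$Q=2+L+q,\qquad M=Q^\epsilon,\qquad\omega=M^{-1/2},\qquad b=M^{-1/16}.$$
In the rest of this appendix $Q$ is large, and $o(1)$ refers to $Q\to\infty$. By (5), if $\Lambda$ is bounded away from zero, then $L\ge c\sqrt Q$ and hence $L\omega\to\infty$.

Choose a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1-2\omega$ and to $0$ for $|\xi|\ge1-\omega$, with $|\chi^{(n)}|\le C_n\omega^{-n}$. Let $\phi$ be the unitary inverse Fourier transform of $\chi\sqrt f$. Integration by parts bounds each derivative of $\phi$ by $C_n(\omega|x|)^{-n}$ for every $n$.

A smooth even cutoff therefore gives $\phi=\phi_0+\phi_1$, where $\phi_0$ is real, even and supported in $[-M/2,M/2]$. Each derivative of $\phi_1$ has $L^2$ norm $O(Q^{-10})$. With complex white noise $\mathcal W$, realize
$$h=u+v+\tilde v,\qquad v=\phi_0*\mathcal W,\qquad\tilde v=\phi_1*\mathcal W,$$
where $u$ is independent of $\mathcal W$ and has spectral density $(1-\chi^2)f$. Split $g=u_g+v_g+\tilde v_g$ in the same way.

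The process $u$ and its derivatives have variance at most $\eta=\mathrm E|u(0)|^2\le CM^{-1/4}$. The restrictions of $v$ to sets more than $M$ apart are independent. Also $\mathrm E|v^{(n)}-h^{(n)}|^2=o(1)$ for $n\le3$. Hence the variance $\sigma_v^2$ and the correlation coefficient $\rho_v$ of $v$ satisfy, uniformly in $x$,
$$\sigma_v^2\to1,\qquad1-\rho_v^2(x)\sim1-J_0^2(x)\asymp\min\{x^2,1\}. \tag{15}$$

For a deterministic function $w$, define
$$\Pi_\pm(w)=\Pr\big(|w_k+v_k|\ge\delta(|v_{g,k}|\pm2b)\text{ for all }k\big).$$
Also define the random variable $\tau=\inf\{\|\psi\|:\psi\in\mathcal H,\ |u-\psi|_*\le\eta^{1/4}\}$.

**Lemma 2.** *For every $\psi\in\mathcal H$ with spectrum in $|\xi|\ge1-\omega$,*
$$P\le\mathrm E\,\Pi_-(u)+e^{-Q^2}, \tag{16}$$
$$P\ge(1-Q^{-2})\,e^{-\|\psi\|^2}\inf_{\|w-\psi\|_{C^2}\le b}\Pi_+(w)-e^{-Q^2}. \tag{17}$$
*Moreover, for every $z\ge0$,*
$$\Pr(\tau^2>z)\le C\sqrt\eta\,e^{-z},\qquad\mathrm E\,e^{-(z-\tau^2)_+}\le e^{-(1-C\sqrt\eta)z}. \tag{18}$$

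*Proof:* Apply Sobolev's inequality and Gaussian concentration on unit intervals. Except with probability $e^{-Q^2}$, we have $|\tilde v|+|\tilde v_g|\le1/Q\le\delta b$ on $[0,L]$. Except with probability $Q^{-2}$, both $u$ and $u_g$ have $C^2$ norm at most $b$.

Given $h$, the event (3) is symmetric and convex in $g$. By Anderson's inequality, deleting $u_g$ can only increase its probability. This proves (16).

For (17), note that $\|\psi\|_u=\|\psi\|$, and apply the Cameron–Martin bound to the $C^2$ ball of radius $b$.

Finally, $\mathrm E|u|_*^2\le C\eta$, so $\Pr(|u|_*>\eta^{1/4})\le C\sqrt\eta$. Since $\|\cdot\|\le\|\cdot\|_u$, Borell's inequality gives the first bound in (18). Integrating it gives $\mathrm E\,e^{\min\{\tau^2,z\}}\le1+C\sqrt\eta\,z$, which implies the second. □

The exponents obtained from (16) and (17) will always lie between $c/Q$ and $CQ$. The factor $1-Q^{-2}$ and the terms $e^{-Q^2}$ change them only by a factor $1+o(1)$, and we omit these below.

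**Lemma 3.** *With $\Lambda'=c\,\Theta\min\{y,y^{1-2\epsilon}\}$, every $w$ satisfies*
$$\Pi_-(w)\le\exp\left(-\frac{\Lambda'}N\sum_ke^{-(1+\epsilon)\beta|w_k|^2}\right).$$

*Proof:* Let
$$S_k=\{|\beta w_k+v_k|<\delta,\ |v_{g,k}|>\beta\delta|w_k|+3\}.$$
Since $1-\beta=\beta\delta^2$, on $S_k$ we have $|w_k+v_k|<\delta(|v_{g,k}|-2)$. So $\Pi_-(w)$ is at most the probability that no $S_k$ occurs. The identity $\beta^2+\beta^2\delta^2=\beta$ and (15) give
$$c\delta^2e^{-(1+\epsilon)\beta|w_k|^2}\le\Pr(S_k)\le2\delta^2.$$
Conditioning on $v_k$ and $v_g$ and using (15) again gives
$$\Pr(S_k\cap S_l)\le C\delta^2(1+|x_k-x_l|^{-2})\Pr(S_k).$$

Split the ports into residue classes modulo $J=\min\{N,\lceil C_1(\delta+\delta^2M)/\Delta\rceil\}$. Within a class, join ports at distance at most $M$. If $C_1$ is large, the last two displays give $De^{2\varsigma}\le\mu/2$ in (T2). Choosing the class with the largest $\mu$ yields
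$$\Pi_-(w)\le\exp\Big(-\frac1{2J}\sum_k\Pr(S_k)\Big).$$

It remains to observe that
$$\frac{\delta^2N}J\ge c\left(\delta^2+\min\left\{N\delta^2,\frac L{\sqrt q+M}\right\}\right).$$
If $M\le\sqrt q$, this is at least $c\Lambda$. Otherwise $L\ge Q/2$, and it is at least $c\min\{\Lambda,\Theta^{2-2\epsilon}\}$. Now use $y\le C\Theta$. □

Fix a sign and put $r_k=|v_{g,k}|\pm2b$. Say that port $k$ *succeeds* if $|w_k+v_k|<\delta r_k$. Let $A_1$ be the event that port 1 succeeds. For $k\ge2$, let $A_k$ be the event that port $k$ succeeds and port $k-1$ does not. Then $\Pi_\pm(w)$ is the probability that no $A_k$ occurs.

**Lemma 4.**

1. *$\Pr(A_k)\le C\nu_k(1+w_k^*)e^{-(1-\epsilon)\beta|w_k|^2}$. Also, port $k$ succeeds with probability at most $C\delta^2e^{-(1-\epsilon)\beta|w_k|^2}$.*
2. *If $q\to\infty$ and $K$ is fixed, then $\Pr(A_k)=\ell_k(w)+o(\nu_k)$, uniformly over $k$ and $w$ with $w_k^*\le K$.*

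*Proof:* Put $Y=w_k+v_k$, $G=v_{g,k}$ and $\rho=\rho_v(\Delta)$. Write
$$v_{k-1}=\rho v_k+\tilde s\zeta,\qquad v_{g,k-1}=\rho G+\tilde s\zeta_g,$$
where $\tilde s\sim s$, the variables $\zeta,\zeta_g$ are standard, and $Y,G,\zeta,\zeta_g$ are independent. Let
$$d=w_{k-1}-\rho w_k+\tilde s\zeta,\qquad Z=1+|G|+|\zeta|+|\zeta_g|.$$
Since $1-\rho\le Cs^2$, we have $|d|\le Cs(w_k^*+Z)$ and $|r_k-r_{k-1}|\le CsZ$.

Given $G,\zeta,\zeta_g$, the event $A_k$ says that $Y$ lies in
$$\mathcal D=\{z:|z|<\delta r_k,\ |\rho z+d|\ge\delta r_{k-1}\}.$$
Consequently
$$\mathcal D\subset\{\delta r_k-Cs(w_k^*+Z)\le|z|<\delta r_k\},\qquad\mathrm{area}(\mathcal D)\le C\nu_k(1+w_k^*)Z^2. \tag{19}$$
For $A_1$, and for success at a single port, $\mathcal D$ is the whole disc, which has area at most $C\delta^2Z^2$.

On $\mathcal D$, the joint density of $(Y,G)$ is at most $Ce^{-U/\sigma_v^2}$, where
$$U=(|w_k|-2-\delta|G|)_+^2+|G|^2\ge\max\{\beta(|w_k|-2)_+^2,\ |G|^2\}.$$
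Use the first lower bound on a fraction $1-\epsilon/2$ of $U$ and the second on the rest. Integration proves part 1.

For part 2, the density of $Y$ on $\mathcal D$ is $\pi^{-1}e^{-|w_k|^2}+o(1)$, and (19) permits dominated convergence. It therefore suffices to compute the mean area of $\mathcal D$. The case $k=1$ is immediate. For $k\ge2$ we pass to a subsequence and distinguish two cases.

If $s/\delta\to\infty$, then $|d|/\delta\to\infty$ in probability. The mean area is $\pi\delta^2(1+o(1))$, and the expectation in (7) tends to $1$.

If $s=O(\delta)$, then $\nu_k\asymp\delta s$, and $\mathcal D$ is the difference of two discs whose radii differ by $O(\delta sZ)$. Making the radii equal changes the mean area by $o(\nu_k)$. Let $\mathcal L(a,t)$ be the area of a disc of radius $a$ minus its translate by distance $t$. Its partial derivatives satisfy $\partial_t\mathcal L\le2a$ and $\partial_a\mathcal L\le\pi t$. Hence, with a further error $o(\nu_k)$, we may replace $\delta r_k$ by $\delta|G|$, take $G$ standard, and replace $d/\rho$ by $d_0=w_{k-1}-w_k+s\zeta$. Finally,
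$$\mathrm E_G\,\mathcal L(\delta|G|,|d_0|)=\int_{\mathbb C}\big(e^{-|z|^2/\delta^2}-e^{-|z+d_0|^2/\delta^2}\big)_+dz=\pi\delta^2\,\mathrm{erf}\frac{|d_0|}{2\delta},$$
which gives (7). □

Join two ports when their distance is at most $M+\Delta+2$. This defines a dependency graph for the events $A_k$. Since $\nu_2/\Delta\le C\min\{\delta,\Lambda/L\}$, a sum over a vertex and its neighbours satisfies
$$\min\{1,1/y\}\sum_l\nu_l\le C\delta^2\min\{1,1/y\}+CM\min\{\delta,\Theta/L\}. \tag{20}$$
The last term is $O(Q^{\epsilon-1/2})$. The first term on the right is $o(1)$ if $q\to\infty$. It is also $o(1)$ if $\Delta\le M$, because then $q\Lambda\ge cL/M$ and the term is at most $C\min\{\delta^2,M\Theta/L\}$.

**Lemma 5.** *Fix $K$, and let $V^2=(1+2\epsilon)\beta^{-1}\ln\max\{y,1\}$.*

1. *If $|w_k|\ge V-1$ for all $k$ and $\|w\|_{C^2}\le K(1+V)$, then $-\ln\Pi_+(w)\le C_K\min\{\Lambda,\Theta\}$.*
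2. *If $q\to\infty$, $y\le K$ and $\|w\|_{C^2}\le K$, then $-\ln\Pi_+(w)\le F(w)+o(\Lambda)$.*

*Proof:* In part 1, $(1-\epsilon)(1+2\epsilon)>1$, so Lemma 4 gives $\Pr(A_k)\le C_K\nu_k\min\{1,1/y\}$. If $\Delta\le M$, then (20) gives $\varsigma=o(1)$, and the local lemma proves the claim.

If $\Delta>M$, the ports succeed independently and $\Lambda\asymp N\delta^2$. Each success probability is at most $C\delta^2\min\{1,1/y\}$ by Lemma 4, and at most $3/4$ by Anderson's inequality. Multiplying the probabilities of failure proves the claim.

Part 2 follows from (20), the local lemma and Lemma 4(2). □

### B. Proof of Theorem 1

Take $\epsilon=1/20$, and let $Q_0$ be large enough for Appendix A to apply when $Q>Q_0$.

If $Q\le Q_0$, the right side of (6) is $\asymp1$. So is the left side, because
$$0<\Pr(|h|\ge|g|\text{ on }[0,Q_0])\le P\le\frac{q}{1+q}.$$
Positivity follows from the Cameron–Martin bound, since $\mathcal H$ contains functions with no zero on $[0,Q_0]$. From now on let $Q>Q_0$.

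*Upper bound on $-\ln P$.* If $y\le1$, take $\psi=0$. Otherwise $\Lambda>1$, so $L\omega\ge1$, and we take
$$\psi(x)=Ve^{-jx}a(x/L),\qquad a(t)=2\int_0^1e^{j\xi t}d\xi.$$
Its spectrum lies in $[-1,-1+1/L]$. Also $|\psi|\ge V$ on $[0,L]$, $\|\psi\|_{C^2}\le2V$ and $\|\psi\|^2\le CV^2\sqrt L$. By (17) and Lemma 5(1),
$$-\ln P\le C\Theta\ln\max\{y,1\}+C\min\{\Lambda,\Theta\}\le C\Theta\ln(1+y).$$

*Lower bound on $-\ln P$.* Put $t=\min\{\Lambda,\Theta\}$. Lemma 1 gives $|u|_*^2\le2\sqrt\eta+C\tau^2/t$. By Lemma 3 and Jensen's inequality,
$$-\ln\Pi_-(u)\ge\tfrac12\Lambda'e^{-C\tau^2/t}.$$
For $a,t'>0$ and $z\ge0$ one has $z+ae^{-z/t'}\ge t'\ln(1+a/t')$. Hence
$$-\ln\Pi_-(u)\ge(z_0-\tau^2)_+,\qquad z_0=\frac tC\ln\left(1+\frac{C\Lambda'}{2t}\right).$$
Considering $y\le1$ and $y>1$ separately shows that $z_0\asymp\Theta\ln(1+y)$. Now (16) and (18) complete the proof. □

### C. Proof of Theorem 2

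Constants here may depend on the bound on $y$. Theorem 1 gives $-\ln P\asymp\Lambda$, so for the first claim it suffices to prove $-\ln P=\mathcal E+o(\Lambda)$.

The map $z\mapsto\mathrm E\,\mathrm{erf}(a|z+\zeta|)$ is $C\min\{a,1\}$-Lipschitz, and its value at $0$ is at most $\min\{a,1\}$. With (14) and the Cauchy–Schwarz inequality, this gives
$$\ell_k(w)\le C\nu_k(1+w_k^*),\qquad|F(w)-F(\tilde w)|\le C\Lambda(1+|w|_*)\,|w-\tilde w|_*. \tag{21}$$
By Lemma 1, $\|\psi\|^2\le\Lambda$ implies $|\psi|_*^2\le C(1/q+y)$, which is bounded.

*Upper bound on $-\ln P$.* Choose $\psi\in\mathcal H$ with $\|\psi\|^2+F(\psi)=\mathcal E$. Along a subsequence, either $\Lambda\to0$ or $\Lambda$ is bounded away from zero.

In the first case put $\psi^\circ=0$. Then $|\psi-\psi^\circ|_*\to0$.

In the second case $L\omega\to\infty$. Fix $\Omega$, and let $\psi^\circ$ be the part of $\psi$ with spectrum in $|\xi|\ge1-\Omega/L$. Lemma 1 gives
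$$\|\psi^\circ\|_{C^2}\le C\Omega^{1/4},\qquad|\psi-\psi^\circ|_*\le C\Omega^{-1/4}+o(1).$$

In both cases $\|\psi^\circ\|\le\|\psi\|$. Apply (17) to $\psi^\circ$, followed by Lemma 5(2) and (21). This gives
$$-\ln P\le\mathcal E+C\Omega^{-1/4}\Lambda+o(\Lambda).$$
Now let $\Omega\to\infty$.

*Lower bound on $-\ln P$.* We first show that, uniformly over $w$ with $|w|_*$ bounded,
$$\Pi_-(w)\le\exp(-F(w)+o(\Lambda)). \tag{22}$$

Fix $T\ge K\ge1$, and keep only the ports with $w_k^*\le K$. By (14) and (21), the other ports contribute at most $C\Lambda/K$ to $F(w)$.

For a retained port, let $v^\circ(x)=v(x)-\rho_v(x-x_k)v_k$. This process is independent of $v_k$, and $(v^\circ)'(x_k)=v'(x_k)$. In the notation of Lemma 4, let $A_k'$ be the event that $A_k$ occurs and
$$(v^\circ)_k^*\le T,\quad(v_g)_k^*\le T,\quad Z\le T,\quad|G|\ge\frac1T,\quad|w'(x_k)+v'(x_k)|\ge\frac1T.$$
These extra conditions are independent of $Y$, and the probability that one of them fails tends to zero uniformly as $T\to\infty$. By (19),
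$$\Pr(A_k\setminus A_k')\le\epsilon_T\nu_k,$$
where $\epsilon_T\to0$ as $T\to\infty$ for fixed $K$. We now bound $\Pr(A_k'\cap A_l')$ for near and for far pairs.

On $A_k'$, the function $X=w+v$ has $C^2$ norm at most $CT$ on $[x_k-1,x_k+1]$. It also satisfies $|X(x_k)|\le C\delta T$ and $|X'(x_k)|\ge1/T$. For large $q$, it follows that
$$(|X|^2)''=2|X'|^2+2\,\mathrm{Re}(X''\overline X)\ge T^{-2}\quad\text{on }[x_k,x_k+cT^{-4}].$$
On the same interval, $|v_g|-2b$ is positive and has $C^2$ norm bounded in terms of $T$. Thus $|X|^2-\delta^2(|v_g|-2b)^2$ is convex there, and the points of success form an interval starting at $x_k$. Hence $A_k'\cap A_l'=\emptyset$ when $0<x_l-x_k\le cT^{-4}$.

For more distant pairs, (15) bounds the joint density of $(v_k,v_l)$ by $C_T$. By (19), $A_k'$ confines $v_k$ to an annulus or disc that is determined by $v_g$ and has area at most $C_T\nu_k$. Therefore $\Pr(A_k'\cap A_l')\le C_T\nu_k\nu_l$.

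The graph used in (20) is also a dependency graph for the events $A_k'$. So (20) gives $\varsigma=o(1)$ and $D=o(\Lambda)$ in (T2). Together with Lemma 4(2), this yields
$$-\ln\Pi_-(w)\ge F(w)-C\Lambda/K-C\epsilon_T\Lambda-o(\Lambda).$$
Letting $T\to\infty$ and then $K\to\infty$ proves (22).

If $\tau^2<\mathcal E$, choose $\psi$ with $|u-\psi|_*\le\eta^{1/4}$ and $\|\psi\|^2\le\min\{\Lambda,\tau^2+o(\Lambda)\}$. Then $|u|_*$ is bounded, and (21) and (8) give
$$F(u)\ge F(\psi)-o(\Lambda)\ge\mathcal E-\tau^2-o(\Lambda).$$
Hence $\Pi_-(u)\le\exp(-(\mathcal E-\tau^2)_++o(\Lambda))$ for every value of $\tau$. By (16) and (18), $-\ln P\ge\mathcal E-o(\Lambda)$.

*The case $\Lambda\le N/\|\mathbf R\|_2$.* Anderson's inequality gives $\ell_k(\mathbf w)\ge\ell_k(\mathbf 0)(1-|w_k|^2)$, and $\ell_k(\mathbf 0)\le\Lambda/N$ for $k\ge2$. Therefore
$$F(\mathbf w)\ge\Lambda-\left(\frac1q+\frac{\Lambda\|\mathbf R\|_2}N\right)\mathbf w^H\mathbf R^{-1}\mathbf w.$$
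A minimizer in (8) has $\mathbf w^H\mathbf R^{-1}\mathbf w\le\Lambda$, so $(1-1/q)\Lambda\le\mathcal E\le\Lambda$. Finally, Lemma 1 gives $\Lambda\|\mathbf R\|_2/N\le C(1/q+y)$, which proves the last claim. □

### D. Proof of Theorem 3

Since $y\to\infty$, both $L$ and $N$ tend to infinity. Splitting the spectrum at zero, write any $\psi\in\mathcal H$ as
$$\psi(x)=e^{-jx}a_1(x/L)+e^{jx}\overline{a_2(x/L)},$$
where $a_1,a_2\in\mathcal A$ have spectra $\alpha_1,\alpha_2$ supported in $[0,L]$. By (2),
$$\|\psi\|^2=2\pi^{3/2}\sqrt W\int_0^L\sqrt{\xi\Big(1-\frac\xi{2L}\Big)}\,\big(|\alpha_1|^2+|\alpha_2|^2\big)\,d\xi. \tag{23}$$
With $t_k=x_k/L$, we have
$$|\psi_k|=|e^{-j\theta_Nt_k}a_1(t_k)+e^{j\theta_Nt_k}\overline{a_2(t_k)}|. \tag{24}$$

The next lemma uses the minimum-energy-delay property of minimum-phase signals [14] and a step-function approximation of the kind used in [15]. We include both arguments.

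**Lemma 6.**

1. *If $|a_1|^2+|a_2|^2\ge1$ almost everywhere on $[0,1]$, then $[a_1]^2+[a_2]^2\ge\kappa_\infty$.*
2. *Each infimum in (9) is approached by functions with compactly supported spectra that meet the constraint everywhere on $[0,1]$.*

*Proof:* Deleting the frequencies below a small number changes an element of $\mathcal A$ by a uniformly small amount. After multiplying by a factor close to $1$, we may therefore assume that all the functions lie in the Hardy space of the upper half-plane.

For part 1, let $a$ be the outer function with $|a|^2=|a_1|^2+|a_2|^2$ on $\mathbb R$ [16]. Then $a_i=\vartheta_ia$, where the $\vartheta_i$ are bounded and analytic and $|\vartheta_1|^2+|\vartheta_2|^2=1$ on $\mathbb R$. Let $\mathcal P_r$ retain the frequencies in $[0,r]$. Since $\mathcal P_ra_i=\mathcal P_r(\vartheta_i\mathcal P_ra)$, we have $\sum_i\|\mathcal P_ra_i\|_2^2\le\|\mathcal P_ra\|_2^2$. The total energies agree, so
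$$\int_r^\infty|\alpha|^2\le\sum_i\int_r^\infty|\alpha_i|^2 .$$
Integrating against $d\sqrt r$ gives $[a]^2\le[a_1]^2+[a_2]^2$, which proves part 1.

For part 2, it suffices to obtain integrable spectra and to meet the constraint up to a uniformly small error. Truncation and rescaling then finish the proof.

For $\kappa_\infty$, the preceding argument lets us take $a$ outer. Then $\ln|a(t+jz)|$ is the Poisson integral of $\ln|a|$. So $|a(t+jz)|\ge1-\epsilon'$ on $[\epsilon',1-\epsilon']$ when $z>0$ is small. This function has the integrable spectrum $e^{-z\xi}\alpha$ and no larger norm. Stretching $[\epsilon',1-\epsilon']$ to $[0,1]$ multiplies the squared norm by $(1-2\epsilon')^{-1/2}$.

For finite $\theta$, let $\varphi=e^{-j\theta t}a_1+e^{j\theta t}\overline{a_2}$. It belongs to the Sobolev space $H^{1/4}(\mathbb R)$, whose squared norm is equivalent to
$$\|\varphi\|_2^2+\int\|D_t\varphi\|_2^2\,|t|^{-3/2}dt,\qquad D_t\varphi=\varphi(\cdot+t)-\varphi .$$
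We approximate $\varphi$ in this norm by a smooth compactly supported function of modulus at least $1$ on $[0,1]$.

After a slight dilation, $|\varphi|\ge1$ almost everywhere on a neighbourhood of $[0,1]$. Sample $\varphi$ on a grid of mesh $p$ with uniformly random offset, and let $\varphi_p$ be the resulting step function. Since $\|D_t\varphi\|_2^2=o(|t|^{1/2})$ as $t\to0$,
$$\mathrm E\|\varphi-\varphi_p\|_2^2=o(\sqrt p),\qquad\mathrm E\|D_t\varphi_p\|_2^2=\frac{|t|}p\|D_p\varphi\|_2^2\quad(|t|\le p).$$
Splitting the norm integral at $|t|=p$ shows that $\mathrm E\|\varphi-\varphi_p\|_{H^{1/4}}^2\to0$. Fix a good offset and discard the distant steps. Replace each remaining jump by a smooth path over an interval of length $p'$, staying in $\{|z|\ge1\}$ near $[0,1]$. This last change has norm $O(p'^{1/4})$, so we obtain the required approximation $\tilde\varphi$.

The frequencies $|\xi|\le|\theta|+1$ of $\tilde\varphi-\varphi$ contribute a uniformly small function, which we drop. Add the remaining positive frequencies to $e^{-j\theta t}a_1$ and the remaining negative ones to $e^{j\theta t}\overline{a_2}$. The norms change by $O(\|\tilde\varphi-\varphi\|_{H^{1/4}})$. At high frequencies the new spectra come from $\tilde\varphi$, so they are integrable. □

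**Lemma 7.** *Under the hypotheses of Theorem 3, if $|\psi_k|\ge1$ at all but $o(N)$ ports, then $\|\psi\|^2\ge(\kappa_\theta-o(1))\sqrt W$.*

*Proof:* Suppose that $\|\psi\|^2/\sqrt W\to\kappa<\infty$ along a subsequence. By (23), we may assume that the spectra converge weakly in $L^2(\sqrt\xi\,d\xi)$. The limiting functions $a_1,a_2$ satisfy $[a_1]^2+[a_2]^2\le\kappa$.

Truncate the spectra to $[0,\Omega]$. The truncated functions have bounded derivatives and converge uniformly on $[0,1]$ to the truncations $a_i^\Omega$ of the limits. By Lemma 1(2), the discarded part of $\psi$ has mean square at most $C\Omega^{-1/2}+o(1)$ over the ports.

Let $\psi^\Omega$ be the retained part and $I\subset[0,1]$ an interval. Then
$$\frac1N\sum_{t_k\in I}|\psi_k^\Omega|^2\to\int_I\Phi^\Omega,$$
where $\Phi^\Omega=|e^{-j\theta t}a_1^\Omega+e^{j\theta t}\overline{a_2^\Omega}|^2$ for finite $\theta$, and $\Phi^\Omega=|a_1^\Omega|^2+|a_2^\Omega|^2$ for $\theta=\infty$. In the latter case the cross term vanishes by summation by parts, because the partial sums of $e^{2jx_k}$ are $O(1/|\sin\Delta|)=o(N)$.

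The triangle inequality now gives $|I|^{1/2}\le(\int_I\Phi^\Omega)^{1/2}+C\Omega^{-1/4}$. Let $\Omega\to\infty$ and apply Lebesgue's differentiation theorem. The untruncated function $\Phi$ is then at least $1$ almost everywhere. By (9), or by Lemma 6(1) when $\theta=\infty$, we get $\kappa\ge\kappa_\theta$. □

*Upper bound on $-\ln P$.* Take functions from Lemma 6(2), with $a_2=0$ if $\theta=\infty$, and scale them by a factor slightly above $1$. By (23) and (24), they give a function $\psi$ with $|\psi_k|\ge1$ at every port and $\|\psi\|^2\le(\kappa_\theta+\epsilon)\sqrt W$. Its $C^2$ norm is bounded, and its spectrum lies within $O(1/L)$ of $\pm1$. Applying (17) and Lemma 5(1) to $V\psi$ gives
$$-\ln P\le(1+2\epsilon)(\kappa_\theta+\epsilon)\beta^{-1}\sqrt W\ln y+C\Theta.$$

*Lower bound on $-\ln P$.* Put $V_1^2=(1-4\epsilon)\ln y/((1+\epsilon)\beta)$. If $|u_k|\le V_1$ at $Ny^{-\epsilon}$ or more ports, Lemma 3 gives $\Pi_-(u)\le\exp(-c\Theta y^\epsilon)$. This is negligible on the scale $\Theta\ln y$.

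Otherwise, every $\psi$ with $|u-\psi|_*\le\eta^{1/4}$ satisfies $|\psi_k|\ge V_1-1$ at all but $N(y^{-\epsilon}+\sqrt\eta)=o(N)$ ports. Lemma 7 then forces $\tau^2\ge(\kappa_\theta-o(1))V_1^2\sqrt W$. By (16) and (18),
$$-\ln P\ge(\kappa_\theta-o(1))\frac{1-4\epsilon}{1+\epsilon}\,\beta^{-1}\sqrt W\ln y.$$
Theorem 1 and the upper bound show that $\kappa_\theta>0$. Letting $\epsilon\to0$ proves (10).

*The constants.* The reproducing kernel of $\mathcal A$ is
$$\mathcal K(t)=\frac{e^{j\pi\,\mathrm{sgn}(t)/4}}{2\pi\sqrt{|t|}}.$$
The kernel for the sums $a_1+\overline{a_2}$ is $2\,\mathrm{Re}\,\mathcal K=\sqrt2\,|\mathcal K|$.

Let $d\mu=(t(1-t))^{-1/4}dt$ on $[0,1]$. Its mass is $B=\Gamma(3/4)^2/\Gamma(3/2)$. It is a multiple of the Riesz equilibrium measure, with $\int|t-t'|^{-1/2}d\mu(t')=\pi\sqrt2$ on $[0,1]$ [17].

Hence $a=\mathcal K*\mu$ satisfies $2\,\mathrm{Re}\,a=1$ on $[0,1]$ and $[a]^2=B/2$. The pair $(a,a)$ gives $\kappa_0\le B$, and the function $2a$ gives $\kappa_\infty\le2B$.

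Conversely, if $|a|\ge1$ on $[0,1]$, the Cauchy–Schwarz inequality gives
$$B^2\le\Big(\int|a|\,d\mu\Big)^2\le[a]^2\iint|\mathcal K(t-t')|\,d\mu\,d\mu=\frac{[a]^2B}{\sqrt2}.$$
So $\kappa_\infty\ge\sqrt2B$. The same argument with the kernel $2\,\mathrm{Re}\,\mathcal K$ gives $\kappa_0\ge B$. □

### E. Proof of Theorem 4

Since $\Theta\ge1$, we have $\ln(1+\Lambda)\le\Theta\ln(1+\Lambda/\Theta)\le\Lambda$. Theorem 1 therefore gives $1-P\asymp\min\{1,\Lambda\}$, and (5) yields (11).

Now let $q\to\infty$. If $\Lambda\le c_0\Theta$, Theorem 2 gives $1-P\sim1-e^{-\Lambda}$. If $\Lambda>c_0\Theta$, then (5) forces $\Theta\ge c\sqrt q$. In that case $\Lambda\to\infty$, and $P\to0$ by Theorem 1, so the same conclusion holds.

Finally, $1+4/(qs^2)\sim1+8/(q\Delta^2)$ uniformly in $\Delta$. Indeed, $s^2\sim\Delta^2/2$ as $\Delta\to0$, and both sides tend to $1$ when $\Delta$ is bounded away from zero. Substitution in (4) gives (12). □
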